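\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\cP{\mathcal{P}}
\def\Et{\tilde{E}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Proof}{\par\noindent{\bf Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Densest disc packings in a strip: Moln\'ar's conjecture near every commensurate width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study densest packings of equal discs between two parallel lines. Moln\'ar conjectured that the optimum is always attained by triangular blocks of the hexagonal packing which rest alternately on the two lines. This was known for strips no wider than three hexagonal rows, and for the discrete set of widths into which the hexagonal packing fits exactly. We prove the conjecture for all widths within an absolute distance $\eps_0>0$ of that set, on both sides and for any number of rows. This determines the optimal density for a positive proportion of all widths. For the other widths the conjecture remains open, but we show that the loss against Oler's bound has the predicted order.
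\end{abstract}

\section{Introduction}

The densest packing of equal discs in the plane is hexagonal. Much less is known in a container into which this packing does not fit. The misfit may be absorbed by a small strain, by slip, by defects or by a rotation of the crystal, and these mechanisms compete at the order of the boundary. The simplest container in which this happens is an infinite strip, for which the problem was raised by L.~Fejes T\'oth \cite{FT}.

We describe discs of diameter $1$ by their centres. A \emph{packing} is thus a set $\cP\subset\R\times[0,w]$ whose points have mutual distances at least $1$. If $N(L,w)$ is the largest size of a packing in $[0,L]\times[0,w]$, the problem is to find
\[
 \varrho(w)=\lim_{L\to\infty}N(L,w)/L .
\]
Let $h=\sqrt3/2$ be the row spacing of the triangular lattice. Oler's inequality \cite{Ol,FG} gives
\begin{align}\label{oler}
 \varrho(w)\le 1+w/h ,
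\end{align}
and the lattice attains this bound at the \emph{commensurate} widths $w\in h\Z$.

For a general width write $w=nh+t$ with $n\in\Z$, $0\le t<h$, and put $c=\sqrt{1-t^2}$. Moln\'ar's \emph{alternate packing} consists of the two triangular blocks
\[
 \{(i+\tfrac j2,\;jh): i,j\ge0,\ i+j\le n\},\qquad
 \{(n+c+i-\tfrac j2,\;jh+t):0\le i\le j\le n\},
\]
where $i,j\in\Z$, repeated with period $n+2c$. The first block stands on the lower wall, the second hangs from the upper wall, and consecutive blocks are separated by a line of unit rhombi. The density is
\begin{align}\label{molnar}
 \varrho_M(w)=\frac{(n+1)(n+2)}{n+2\sqrt{1-t^2}} .
\end{align}
Moln\'ar conjectured that $\varrho=\varrho_M$; see \cite{Fu,BMP}. This is trivial for $w\le h$. Kert\'esz proved it for $w<\sqrt2$ (see \cite{Fu}), and F\"uredi \cite{Fu} for $w\le\sqrt3$. To our knowledge no incommensurate width above $\sqrt3$ has been settled since.

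We prove the following two statements, with absolute constants $\eps_0,c_0>0$.

\begin{itemize}
\item Moln\'ar's conjecture holds whenever $|w-mh|\le\eps_0$ for some integer $m\ge1$, see Theorem \ref{theo:main}. In particular, uniformly in $m$ as $\eps\downarrow0$,
\begin{align*}
 \varrho(mh+\eps)&=m+1+\tfrac{m+1}{m+2}\,\eps^2+O(\eps^4),\\
 \varrho(mh-\eps)&=m+1-2\sqrt3\,\tfrac{m+1}{m}\,\eps+O(\eps^2).
\end{align*}

\item For every $w\ge h$ the loss in \eqref{oler} has the conjectured order:
\[
 c_0\dist(w,h\Z)\le w+h-h\varrho(w)\le5\dist(w,h\Z),
\]
see Theorem \ref{theo:order}.
\end{itemize}

The main point is that $\eps_0$ does not depend on the number of rows. In a very wide strip a nearly optimal packing may contain many defects and large rotated grains, so it is not a small perturbation of one lattice. We avoid describing such packings globally. The loss in \eqref{oler} is written as a sum over Delaunay cells, in the spirit of Folkman and Graham \cite{FG}. We then move it between adjacent cells by a flux that depends on the heights modulo $h$. This flux costs nothing on a unit equilateral triangle, whatever its position and orientation, and it carries the misfit from one wall to the other. What remains are inequalities for two adjacent cells.

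Two classical devices from rigidity theory enter the flux. One is the averaging of two frameworks, which turns finite length constraints into linear ones; see \cite[Section 2.6]{Iz}. The other is the Maxwell--Cremona construction of a self-stress from a function on the vertices; see \cite{CW}. We prove the identities that we use.

We do not prove the whole conjecture. The constant $\eps_0$ is small, and we have not computed it. Widths far from $h\Z$ would require a flux which is sharp for strongly distorted cells as well.

\section{Analysis of packings in a strip}

Throughout $w\ge\frac12$, and $\eps>0$ is smaller than a suitable absolute constant. The constants $C$ and those in $O(\cdot)$ are absolute.

A packing of $[0,L-1]\times[0,w]$, $L\ge10$, can be repeated with period $L$ and then enlarged periodically until every point of the strip is at distance less than $1$ from it. It therefore suffices to bound $N/L$ for such a saturated periodic packing $\cP$ with $N$ points per period. All sums run over one period.

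Call a circle \emph{admissible} if it has radius at most $1$ and no point of $\cP$ in its interior. We use the following \emph{cells}. A \emph{triangle} has three vertices in $\cP$ on an admissible circle, and its sides are directed counter-clockwise. A \emph{lower trapezoid} is the possibly degenerate region between the lower wall and a segment $pq$, where $p,q\in\cP$ lie on an admissible circle centred on that wall. We regard $pq$, directed from right to left, as its only side. \emph{Upper trapezoids} are defined likewise, with the side directed from left to right. The \emph{excess} of a triangle $T$ and of a trapezoid $F$ is
\[
 E(T)=|T|-\tfrac h2,\qquad E(F)=|F|+\tfrac h2\,(|x_p-x_q|-1).
\]

\begin{lemma}\label{lemma:cells}
There is a periodic family of cells with the following properties.
\begin{itemize}
\item[(i)] The sides are matched in pairs $(p,q)$, $(q,p)$.
\item[(ii)] The sides of the lower trapezoids form a periodic polygonal graph over the $x$-axis, and so do those of the upper ones.
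\item[(iii)] $\sum E=(w+h)L-hN$.
\end{itemize}
\end{lemma}

\Proof Perturb $\cP$ periodically into general position in the open strip. Its Voronoi regions, cut off at the walls, tile the annulus $(\R/L\Z)\times[0,w]$ by $N$ convex polygons. All vertices have degree $3$, so by Euler's formula there are $2N$ of them. An interior vertex gives the triangle of its three nearest points, and a vertex on a wall gives the trapezoid of its two nearest points. The Voronoi edges give the matching (i). Along a wall the nearest point moves monotonically to the right.

Let the perturbation tend to zero along a sequence with fixed combinatorial type. The limiting circles are admissible by saturation. Triangles do not degenerate, since their vertices are distinct points of such a circle. The side of a trapezoid subtends at least $60^\circ$ in a half circle bounded by the wall, so its inclination is at most $60^\circ$. This gives (ii). By (i), (ii) and $|T|=-\oint y\,dx$, the areas of the cells add up to $wL$, and (iii) follows. \eop

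For a side $e=pq$ let $\omega_e=\frac12(|p-q|^2-1)\ge0$. For a triangle put $\omega(T)=\sum_{e\subset T}\omega_e$. For a trapezoid let $\omega(F)$ be $\omega_e$ plus the distances of $p$ and $q$ from its wall. A cell is \emph{regular} if $\omega\le\eps^{1/4}$.

\begin{lemma}\label{lemma:excess}
Every regular cell satisfies $E\ge0.28\,\omega$. The irregular cells, if there are any, have mean excess at least $\eps^{1/4}/16$.
\end{lemma}

\Proof All angles of a triangle are at least $30^\circ$, so the largest lies in $[60^\circ,120^\circ]$. Hence $E\ge0$, with equality only for side lengths $(1,1,1)$ and $(1,1,\sqrt3)$. A trapezoid whose side has inclination $\alpha\in[0,60^\circ]$ satisfies
\[
 E\ge\tfrac12\sin\alpha\cos\alpha-\tfrac h2(1-\cos\alpha)
 =\tfrac12\sin\alpha\,(\cos\alpha-h\tan\tfrac\alpha2)\ge0 .
\]
Here $E=0$ requires a unit side with an endpoint on the wall and $\alpha\in\{0,60^\circ\}$.

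Near the unit triangle $E=\frac1{2\sqrt3}\omega+O(\omega^2)$. Near a unit segment on the lower wall $E=\frac12(y_p+y_q)+\frac h2\omega_e+O(\omega^2)$. So $E\ge0.28\,\omega$ in fixed neighbourhoods of these two shapes.

Call a cell \emph{exceptional} if it lies in a fixed small neighbourhood of one of the other two shapes with $E=0$. By compactness, all cells outside these four neighbourhoods have $E\ge c_1$ for an absolute $c_1>0$; call them \emph{large}.

For an exceptional triangle, the cell across its long side is large. Otherwise it would be another exceptional triangle, the two angles opposite the common side would add up to about $240^\circ$, and the circumcircles would not be admissible. For an exceptional trapezoid we may assume $p\approx(0,0)$ and $q\approx(\frac12,h)$, so that its circle has centre near $(1,0)$ and radius near $1$. The next trapezoid, with side $qq'$, is large. Otherwise it would be exceptional, and $q'\approx(1,0)$ would lie inside that circle.

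Each large cell is irregular and is used at most three times. So at least a quarter of the irregular cells are not exceptional, and these have $E\ge\eps^{1/4}/4$. \eop

We now define the flux. It depends on an $h$-periodic Lipschitz function $S$, a number $\mu$ and a function $\Psi$ of the height, subject to
\begin{align}\label{data}
 |S|\le3\eps,\qquad 0\le\mu\le1,\qquad \mu w\le1,\qquad|\Psi|\le\sqrt\eps .
\end{align}
Let $e=(p,q)$ be a directed segment such that $q-p$ is at distance less than $\frac12$ from one of the six vectors $\zeta=(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$. Put
\begin{gather*}
 \Delta U=(\Delta u,\Delta v)=q-p-\zeta,\qquad
 \Delta Z=(\Delta X,\Delta Y)=\tfrac12(q-p+\zeta),\\
 r_e=|\Delta U|,\qquad
 \theta_e=\frac{\Delta X\Delta v-\Delta Y\Delta u}{|\Delta Z|^2},\qquad
 \bar S_e=\int_0^1S(y_p+s\Delta v)\,ds,\qquad
 \bar y_e=\frac{y_p+y_q}2 .
\end{gather*}
Note that $\omega_e=\Delta U\cdot\Delta Z$. Let $\chi(r)$ be $1$ for $r\le\eps^{3/4}$, $0$ for $r\ge\eps^{1/2}$, and affine in $\log r$ in between. Writing $\Psi_p=\Psi(y_p)$, define
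\[
 J(e)=\chi(r_e)J_0(e),\qquad
 J_0(e)=\bar S_e\,\Delta X-\mu\,(\bar y_e-\tfrac w2)\,\Delta u+\theta_e\,(\Psi_q-\Psi_p).
\]
For all other segments let $J(e)=0$. Since $S$ is $h$-periodic, $J$ changes sign when $e$ is reversed. Moreover $|J_0(e)|\le C(\eps+r_e)$, so $|J|\le C\sqrt\eps$.

The \emph{corrected excess} $\Et$ of a cell is $E$ plus the sum of $J$ over its directed sides, plus $S(0)|x_p-x_q|$ for a lower trapezoid, and minus $S(w)|x_p-x_q|$ for an upper one. By Lemma \ref{lemma:cells},
\begin{align}\label{total}
 \sum\Et=(w+h)L-hN-\big(S(w)-S(0)\big)L .
\end{align}
By Lemma \ref{lemma:excess},
\begin{align}\label{irregular}
 \text{the irregular cells have mean corrected excess at least }3\eps^{1/3}.
\end{align}
The corrected excess is invariant under $x\mapsto-x$. It is also invariant under the half turn $(x,y)\mapsto(-x,w-y)$ if $S,\Psi$ are replaced by $-S(w-\cdot),\Psi(w-\cdot)$.

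Call a regular triangle $T$ \emph{aligned} if $r_e\le\sqrt\eps$ for one of its sides. Its vertices are then within $O(\omega(T))$ of those of a unit equilateral triangle whose sides make an angle $O(\eps^{1/4})$ with the vectors $\zeta$. Hence $r_e=O(\eps^{1/4})$ for all three sides, these three numbers differ by $O(\omega(T))$, and the three vectors $\zeta$ form a unit triangle $T_0$. Place $T_0$ with its vertices at heights in $h\Z$. If the vertex $p$ of $T$ corresponds to the vertex $\xi$ of $T_0$, put
\[
 U_p=(u_p,v_p)=p-\xi,\qquad Z_p=(X_p,Y_p)=\tfrac12(p+\xi).
\]
Let $T^*$ be the triangle with vertices $Z_p$. We extend $U$ and the vertex values of $\Psi$ affinely to $T^*$ and set
\[
 H=\int_{T^*}\partial_Xu,\qquad V=\int_{T^*}\partial_Yv,\qquad W=\int_{T^*}\det\nabla U .
\]
For a side $e=pq$ with opposite vertex $o$, let $o'$ be the foot of the altitude of $T^*$ from $Z_o$, and put
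\[
 H_e=\frac{(Y_p-Y_o)(Y_q-Y_o)}{4|T^*|},\quad
 V_e=\frac{(X_p-X_o)(X_q-X_o)}{4|T^*|},\quad
 \Gamma_e=\frac{\Psi_o-\Psi_{o'}}{2|T^*|}.
\]
We call the nearly horizontal side the \emph{base} and the other two the \emph{legs}. Up to errors $O(\max r_e)$,
\begin{align}\label{values}
 (H_e,V_e)=(\tfrac h2,-\tfrac1{8h})\ \text{ for the base},\qquad
 (H_e,V_e)=(0,\tfrac1{4h})\ \text{ for a leg}.
\end{align}
Finally, $\langle S'\rangle$ denotes the mean of $S'(v)$ over $T^*$. If $v$ is constant, then $V=0$ and the value of $\langle S'\rangle$ is immaterial.

\begin{lemma}\label{lemma:identities}
For an aligned triangle $E=H+V$, $H=\sum\omega_eH_e$, $V=\sum\omega_eV_e$, and
\[
 \sum_e\bar S_e\Delta X=-\langle S'\rangle V,\qquad
 \sum_eJ_0(e)=-\langle S'\rangle V+\mu\,(H+\tfrac12W)+\sum_e\omega_e\Gamma_e .
\]
\end{lemma}

\Proof The area of the triangle $Z+sU$ is quadratic in $s$. It equals $|T|$ for $s=\frac12$ and $\frac h2$ for $s=-\frac12$. So $E$ is its derivative at $s=0$, which is $H+V$.

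Let $\beta_p$ be the barycentric coordinates on $T^*$. The matrices $\nabla U$ and $-\sum_{e=pq}\omega_e\nabla\beta_p\otimes\nabla\beta_q$ have the same symmetric part, because both quadratic forms take the value $\omega_e$ on each side $e$ of $T^*$. The diagonal entries give the formulas for $H$ and $V$.

By Green's formula $\sum\bar S_e\Delta X=\oint S(v)\,dX=-\langle S'\rangle V$. Since $y=Y+\frac v2$, the second terms of $J_0$ add up to $-\mu\oint y\,du=\mu\int du\wedge dy=\mu(H+\frac12W)$.

Regard $U$ as a velocity field on $T^*$. Then $\theta_e$ is the angular velocity of $e$, so the third terms add up to $\sum_p\Psi_p\dot\gamma_p$, where $\gamma_p$ is the angle at $Z_p$. The rates $\dot\gamma$ are linear in the three numbers $\omega_e$. By the law of cosines, the side $e=pq$ contributes $\omega_e/(2|T^*|)$ to $\dot\gamma_o$. It contributes the negative of this to $\dot\gamma_p+\dot\gamma_q$, divided in the ratio $\beta_p(o'):\beta_q(o')$. The sum is therefore $\sum\omega_e\Gamma_e$. \eop

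\begin{lemma}\label{lemma:regular}
\begin{itemize}
\item[(i)] A regular triangle which is not aligned has $\Et\ge\frac14\omega$. An aligned triangle has $\Et\ge\frac14\omega-|\langle S'\rangle V|$.
\item[(ii)] Let $F$ be a regular lower trapezoid and let $e=(p,q)$ be its side, now read from left to right. Then
\begin{align}\label{trap}
 \Et(F)={}&\bar y_e(1+\Delta u)+\tfrac12\big(h+S(0)-\mu w+2\mu\bar y_e\big)\Delta u\notag\\
 &-\big(\bar S_e-S(0)\big)\Delta X-\theta_e(\Psi_q-\Psi_p)+R,
\end{align}
where $R\ge-C\eps^{1/4}\omega(F)$, and $R=0$ if $r_e\le\eps^{3/4}$.
\end{itemize}
\end{lemma}

\Proof (i) In the first case $\Et=E$. In the second let $r=\max r_e$. Then
\[
 |\chi(r_e)-\chi(r)|\,|J_0(e)|
 \le\frac{C}{|\log\eps|}\,\frac{(r-r_e)(\eps+r_e)}{\max(r_e,\eps^{3/4})}
 \le\frac{C\,\omega(T)}{|\log\eps|}.
\]
So we may replace $\sum J(e)$ by $\chi(r)\sum J_0(e)$. By \eqref{values}, $H\ge-C\eps^{1/4}\omega$. The determinant of a $2\times2$ matrix is at least that of its symmetric part, so $W\ge-C\omega^2$. Also $|\Gamma_e|\le C\sqrt\eps$. Now use Lemmas \ref{lemma:excess} and \ref{lemma:identities}.

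(ii) Formula \eqref{trap} is the definition of $\Et$, with $R=(1-\chi(r_e))J_0(e)$. We have $1-\chi(r_e)\le\eps^{-3/4}r_e$ and $r_e\le C\omega(F)$. Also $|\Delta v|\le2\bar y_e$, whence $|\theta_e|\le C\bar y_e$ and $\Delta u\ge-C\bar y_e^{\,2}$. These bound the three terms of $R$ from below. \eop

A crude choice of the data already gives the order of the loss.

\begin{theorem}\label{theo:order}
There is $c_0>0$ such that for all $w\ge h$
\[
 c_0\dist(w,h\Z)\le w+h-h\varrho(w)\le5\dist(w,h\Z).
\]
\end{theorem}

\Proof Take $S(y)=\eps\dist(y,h\Z)$, $\mu=0$, $\Psi=0$, with $\eps$ a small absolute constant. Then $|\langle S'\rangle V|\le C\eps\omega$ for aligned triangles. For regular trapezoids, \eqref{trap} and the half turn give $\Et\ge E-C\eps^{1/4}\omega$. So every regular cell has $\Et\ge0$. By \eqref{total} and \eqref{irregular} the lower bound holds with $c_0=\eps$.

For the upper bound use the alternate packing. With $n,t,c$ as in \eqref{molnar},
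\begin{align}\label{loss}
 w+h-h\varrho_M(w)=t-\frac{h(n+1)(2-2c)}{n+2c}=\frac{h(n+2)(2c-1)}{n+2c}-(h-t).
\end{align}
The first expression is at most $t$. The second is at most $5(h-t)$, because $0\le2c-1\le4h(h-t)$. \eop

For the exact result, let $w=mh\pm\eps$ with an integer $m\ge1$. We refer to the two signs as case $(+)$ and case $(-)$, and define $\kappa$ by $\kappa\eps=w+h-h\varrho_M(w)$.

In case $(+)$ put $c=\sqrt{1-\eps^2}$. By \eqref{loss}, $\kappa=1-\nu$, where we set
\begin{align}\label{plus}
 \nu=\frac{2h\eps\,(m+1)}{(1+c)(m+2c)},\qquad \mu=0,\qquad
 \ell_j=\frac{(2c-1)(m-2j)}{m+2c}\quad(0\le j\le m).
\end{align}
Note that $\frac\eps2\le\nu\le\eps$ and $|\ell_j|<1$.

In case $(-)$ put $\varphi(a)=\sqrt{1-(h-a)^2}-\frac12=2ha-4a^2+O(a^3)$ and $g=2\varphi(\eps)$. We choose $\mu$ as follows, and \eqref{loss} then gives the second formula:
\begin{align}\label{minus}
 \mu=\frac{1-g}{m+g},\qquad(1+\kappa)\eps=h(1+\mu)g .
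\end{align}
Thus $\kappa=2+3\mu+O(\eps)$ and $\mu w=h+O(\eps)$.

In both cases let $I$ be the closed interval with endpoints $0$ and $\pm\eps$. Let $S$ be the continuous $h$-periodic function with
\[
 S(0)=-\tfrac12\kappa\eps,\qquad S(w)=\tfrac12\kappa\eps
\]
which is affine on $I$ and between consecutive intervals of $I+h\Z$. Its slope is $\pm\kappa$ on $I$ and $\pm(\kappa-\kappa')$ in between, where $\kappa'=\kappa h/(h-\eps)=\kappa+O(\eps)$.

Let $K\ge2$ be an absolute constant, fixed in the next lemma. For a height $y=jh+v$ with $|v|\le K\eps$, let $\hat v$ be the point of $I$ nearest to $v$, and put
\[
 \Psi(y)=\begin{cases}
 \frac h4\,\ell_j\big(\hat v-\frac\eps2-4(v-\hat v)\big)+\frac18\,\hat v(\eps-\hat v)&\text{in case }(+),\\[3pt]
 h\,\hat v(\hat v+\eps)/\eps+4|v-\hat v|&\text{in case }(-).
 \end{cases}
\]
At all other heights let $\Psi=0$. For every $K$ and all sufficiently small $\eps$, these data satisfy \eqref{data}. They are invariant under the half turn.

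Call a triangle \emph{critical} if $\omega(T)\le K\eps$ and the heights of its vertices are within $K\eps$ of $h\Z$.

\begin{lemma}\label{lemma:noncritical}
If $K$ is large enough, every regular triangle which is not critical has $\Et\ge\frac15\omega$. In case $(+)$, every regular trapezoid with $\omega>K\eps$ has $\Et\ge0$.
\end{lemma}

\Proof The constants here do not depend on $K$. By Lemma \ref{lemma:regular}(i) we need only consider aligned triangles. If $\omega(T)>K\eps$, then $|\langle S'\rangle V|=|\sum\bar S_e\Delta X|\le C\eps\le C\omega/K$.

Otherwise some vertex has $\dist(v,h\Z)>K\eps$. The range of $v$ on $T^*$ has length $O(\eps^{1/4})$. Either it misses $I+h\Z$, or it meets just one of these intervals and has length at least $(K-1)\eps$. The distribution of an affine function on a triangle has density at most $2$ divided by the length of its range. So $v\in I+h\Z$ on a fraction at most $2/(K-1)$ of $T^*$, and $|\langle S'\rangle V|\le C(K^{-1}+\eps)\omega$.

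For the trapezoid, $\mu=0$ implies $|J|\le C\eps$, so $\Et\ge0.28K\eps-C\eps$. \eop

From now on $K$ is fixed. A critical triangle has $r_e=O(\eps)$ on all sides, so it is aligned and $J=J_0$ on its sides. We choose $T_0$ so that $|v|\le K\eps$. Let $f_T$ be the fraction of $T^*$ on which $v\notin I$. By Lemma \ref{lemma:identities},
\begin{align}\label{critical}
 \Et(T)=\sum_e\omega_e\Big[(1+\mu)H_e+(1\mp\kappa\pm\kappa'f_T)V_e+\Gamma_e\Big]+\tfrac\mu2W,
 \qquad\Gamma_e=O(\eps).
\end{align}
The term $f_T$ will control vertices with $v\notin I$ by means of the following observation.

\begin{lemma}\label{lemma:outside}
Let $T$ be critical. Suppose that $v=\max I+t$ at one vertex and $v\ge\max I-d$ at another, where $t>0$ and $d\ge0$. Then $t\le C\sqrt\eps\,(f_T+d)$. The corresponding statement holds at $\min I$.
\end{lemma}

\Proof We have $v>\max I$ inside the corner of $T^*$ at the first vertex which cuts off the fractions $t/(t+d)$ and $t/(2K\eps)$ of the adjacent sides. Hence $t^2\le2K\eps f_T(t+d)\le K\eps(f_T+t+d)^2$. \eop

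Consider case $(+)$ first. For a leg $e$ of a critical triangle $T$ with base $b$ put
\[
 s(T,e)=\tfrac18\omega_b+\omega_e\big(H_e+\nu V_e+\Gamma_e+\tfrac14f_T\big).
\]
By \eqref{values}, $s(T,e)\ge-C\eps\omega_e$. Since $\frac h2-\frac1{8h}=\frac1{4h}>\frac14$, formula \eqref{critical} shows that $\Et(T)$ is at least the sum of $s(T,e)$ over the two legs.

\begin{proposition}\label{prop:plus}
Let $w=mh+\eps$.
\begin{itemize}
\item[(i)] If critical triangles $T,T'$ are matched along a leg $e$, then $s(T,e)+s(T',e)\ge0$.
\item[(ii)] Every regular trapezoid has $\Et\ge0$.
\end{itemize}
\end{proposition}

\Proof (i) By reflection we may assume that $e=AP$ has direction near $60^\circ$. Then $T=ABP$ and $T'=APQ$, where $B$ lies to the right of $A$ near height $jh$, and $Q$ lies to the left of $P$ near height $(j+1)h$. By the half turn we may assume that $2j\le m-1$, so that $\ell_j>0$ and $\ell_{j+1}\ge-\frac13$. We choose the two reference triangles with a common side.

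Let $\Omega$ be the sum of $H_e+\nu V_e+\Gamma_e$ over $T$ and $T'$, and let $f=f_T+f_{T'}$. The sum of the two terms $\Gamma_e$ does not change if an affine function of $Z$ is subtracted from $\Psi$. We subtract $\Psi_A+\psi(Y-Y_A)$, where $\psi=(\Psi_P-\Psi_A)/(Y_P-Y_A)$. With $d=v_B-v_A$ and $d'=v_P-v_Q$ this gives
\begin{gather*}
 \Omega=\frac{n_1}{4|T^*|}+\frac{n_2}{4|T'^*|},\\
 n_1=\nu(X_B-X_A)(X_B-X_P)-\tfrac d2(Y_P-Y_B)+2(\Psi_B-\Psi_A)-\psi d,\\
 n_2=\nu(X_P-X_Q)(X_A-X_Q)-\tfrac{d'}2(Y_Q-Y_A)-2(\Psi_P-\Psi_Q)+\psi d'.
\end{gather*}

We first normalize the horizontal positions, keeping all heights fixed. Move $B$ and $P$ so that $|AB|=|QP|=1$. This changes $\Omega$ by $O(\eps(\omega_{AB}+\omega_{QP}))$, which is absorbed by the terms $\frac18\omega_b$. Then move $P$ and $Q$ together to the right until $|AQ|=1$. This decreases $\Omega$, because along this motion $\partial\Omega/\partial(X_A-X_Q)=\nu/h+O(\eps^2)>0$. Now $\Omega$ depends only on the four values of $v$, and it suffices to prove $4\Omega+f\ge0$. Note that $f$ also depends only on these values.

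Write
\[
 \hat v_A=\alpha,\quad\hat v_B=\eps-\beta,\quad\hat v_Q=\gamma,\quad\hat v_P=\eps-\delta,
 \qquad t_i=v_i-\hat v_i,\quad\tau=\sum|t_i|,
\]
where $\alpha,\beta,\gamma,\delta\in[0,\eps]$, and let $\rho=\alpha+\beta+\gamma+\delta$. Then $\Omega$ is a smooth function of $\eps,\alpha,\beta,\gamma,\delta,t_i$ and an affine function of the bounded parameters $\ell_j,\ell_{j+1},\nu/\eps$.

If $\rho=\tau=0$, then $ABPQ$ is a rhombus of the alternate packing. The two denominators agree, and by \eqref{plus}
\[
 n_1+n_2=\tfrac12\nu(1+c)-h\eps+\tfrac12h\eps(\ell_j-\ell_{j+1})=0 .
\]
So $\Omega$ vanishes there. The first order part of $4\Omega$ is
\[
 \tfrac2h\nu-d-d'+\tfrac4h(\Psi_B-\Psi_A-\Psi_P+\Psi_Q).
\]
Hence, up to $O(\eps)$, the partial derivatives of $4\Omega$ are the coefficients of the linear form
\begin{align}\label{linear}
 (1-\ell_j)(\alpha+\beta)&+(1+\ell_{j+1})(\gamma+\delta)\notag\\
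 &-(1+4\ell_j)(t_B-t_A)+(4\ell_{j+1}-1)(t_P-t_Q).
\end{align}
Put $\vartheta=1-\ell_j>0$.

Suppose that $\vartheta\ge\frac1{10}$. Then $4\Omega\ge\frac1{11}\rho-C\tau$. For each vertex and each endpoint of $I$, there is an adjacent vertex at which $v$ is within $\rho+\tau$ of that endpoint. Lemma \ref{lemma:outside} gives $\tau\le C\sqrt\eps(f+\rho+\tau)$, hence $\tau\le C\sqrt\eps(f+\rho)$. So $4\Omega+f\ge0$.

Now suppose that $\vartheta<\frac1{10}$. This happens near the wall of a wide strip, and we need one more order in $\alpha$ and $\beta$. From \eqref{plus},
\[
 0\le\ell_j-\ell_{j+1}\le\frac{2c}{m+2c}\le\vartheta .
\]
Thus $\ell_j$, $\ell_{j+1}$ and $\nu/(h\eps)$ are all $1+O(\vartheta+\eps^2)$. Set these three parameters equal to $1$ for the moment, and let $\gamma=\delta=\tau=0$. Then $d=\eps-\alpha-\beta$ and $d'=\eps$. To first order in $(\eps,\alpha,\beta)$,
\begin{gather*}
 X_B-X_A=X_P-X_Q=1,\qquad X_A-X_Q=X_B-X_P=\tfrac12+h\alpha,\\
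 Y_P-Y_B=h+\tfrac\beta2,\qquad Y_Q-Y_A=h-\tfrac\alpha2,\qquad\psi=\tfrac14(\eps-\alpha),\\
 2|T^*|=h+\tfrac14(\eps-\alpha+\beta),\qquad2|T'^*|=h+\tfrac14(\eps-2\alpha).
\end{gather*}
Also $\Psi_B-\Psi_A=\frac h4d+\frac18(\beta-\alpha)d$ and $\Psi_P-\Psi_Q=\frac h4\eps$. To second order, therefore,
\[
 n_1=\tfrac12h\eps+\tfrac34\eps\alpha-\tfrac14\eps d,\qquad
 n_2=-\tfrac12h\eps+\tfrac34\eps\alpha+\tfrac14\eps^2,\qquad
 4\Omega=\frac{\eps(13\alpha+\beta)}{4h}.
\]
Return to the true parameters, still with $\gamma=\delta=\tau=0$. The constant terms of $4\partial_\alpha\Omega$ and $4\partial_\beta\Omega$ equal $\vartheta$, and their linear terms differ by $O(\eps(\vartheta+\eps^2))$ from those just found. So both derivatives are at least
\[
 \vartheta+\frac{\eps}{4h}-C(\eps\vartheta+\eps^2)>0 ,
\]
and $\Omega\ge0$ whenever $\gamma=\delta=\tau=0$.

We now restore $\gamma,\delta$ and the $t_i$. As $\ell_{j+1}\ge\frac45$, the signs in \eqref{linear} give
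\[
 4\Omega\ge\gamma+\delta-C\tau',\qquad\tau'=(t_B)_++(t_Q)_++(t_A)_-+(t_P)_- .
\]
The vertices $B,Q$ are adjacent to $P$, and $v_P\ge\eps-\delta-\tau'$. The vertices $A,P$ are adjacent to $Q$, and $v_Q\le\gamma+\tau'$. So Lemma \ref{lemma:outside} yields $\tau'\le C\sqrt\eps(f+\gamma+\delta)$, and again $4\Omega+f\ge0$.

(ii) By Lemma \ref{lemma:noncritical} and symmetry we may take a lower trapezoid $F$ with $\omega(F)\le K\eps$ and $d=v_q-v_p\ge0$, where $v=y\ge0$. Since $\bar S_e-S(0)\le\kappa\bar y_e$, formula \eqref{trap} gives
\[
 \Et(F)\ge\nu\bar y_e\Delta X+\tfrac12\big(h+\bar y_e-\tfrac12\kappa\eps\big)\Delta u-\theta_e(\Psi_q-\Psi_p).
\]
At fixed heights the right side increases with $\Delta u$, so we may assume that $|e|=1$. Then $\Delta X=D:=\frac12(1+\sqrt{1-d^2})$, $\Delta u=-d^2/(2D)$ and $\theta_e=d/D$. Insert $\bar y_e=v_p+\frac d2$ and drop the term $v_p(\nu D-d^2/(4D))\ge0$. What remains is $d/D$ times
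\[
 \tfrac12\nu D^2-\tfrac14hd-\tfrac18d(d-\kappa\eps)-(\Psi_q-\Psi_p).
\]
At $(v_p,v_q)=(0,\eps)$ this equals $\frac14\nu c(1+c)-\frac14h\eps(1+\ell_0)$, which is zero by \eqref{plus}. In general put $\rho=\eps-(\hat v_q-\hat v_p)\ge0$ and $t=d-(\hat v_q-\hat v_p)\ge0$. Then the expression equals
\[
 \tfrac h4\big[(1+\ell_0)\rho+(4\ell_0-1)t\big]+O(\eps(\rho+t)).
\]
This is nonnegative, because $\ell_0\ge\frac13-C\eps^2$. \eop

In case $(-)$ the roles of base and legs are exchanged.

\begin{proposition}\label{prop:minus}
Let $w=mh-\eps$, and let $T$ be a critical triangle with base $e$.
\begin{itemize}
\item[(i)] $\Et(T)\ge-C\eps\omega_e$.
\item[(ii)] If $T$ is matched along $e$ with a critical triangle $T'$, then $\Et(T)+\Et(T')\ge0$.
\item[(iii)] If $T$ is matched along $e$ with a regular trapezoid $F$, then $\Et(T)+\Et(F)\ge0$.
\end{itemize}
\end{proposition}

\Proof By the half turn we may assume that $T=ABP$, with $A$ to the left of $B$ and $P$ above $e=AB$. Put
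\[
 a=v_A-v_P,\qquad b=v_B-v_P,\qquad\lambda=\omega_{AP}+\omega_{BP},\qquad
 G=(1+\mu)H_e+(1+\kappa)V_e .
\]
By \eqref{values}, \eqref{critical} and $\kappa\ge2-C\eps$,
\begin{align}\label{start}
 \Et(T)\ge\tfrac14\lambda+\omega_e\big(G+\Gamma_e+\tfrac14f_T\big)+\tfrac\mu2W .
\end{align}

(i) The numbers $u_P-u_A-\varphi(a)$ and $u_B-u_P-\varphi(b)$ lie in $[0,C\lambda]$. If $\lambda=0$, then
\[
 4|T^*|\,G=(1+\mu)(h-\tfrac a2)(h-\tfrac b2)-\tfrac14(1+\kappa)(1+\varphi(a))(1+\varphi(b)).
\]
This vanishes at $(a,b)=(\eps,0)$, by \eqref{minus} and $g(2+g)=8\eps(h-\frac\eps2)$. Both its partial derivatives are $-2h(1+\mu)+O(\eps)$. So in general
\begin{align}\label{G}
 G=(1+\mu)(\eps-a-b)+O\big(\eps|a-\eps|+\eps|b|+\lambda\big).
\end{align}
Next, $W$ is the signed area of the triangle $U_AU_BU_P$. Hence
\[
 W=-2hab\,(1+O(\eps))+O(\eps\lambda).
\]
Also $\omega_e=2h(a+b)+O(\eps|a|+\eps|b|)+\lambda'$ with $0\le\lambda'\le C\lambda$. If $a,b<0$, then $\omega_e\ge0$ forces $|a|+|b|\le C\lambda$, so $W=O(\eps\lambda)$. If $a,b>0$, then $\omega_e\ge2h(a+b)(1-C\eps)$.

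Let $M(a,b)=ab/(a+b)$ for $a,b>0$, and $M=0$ otherwise. This is a Lipschitz function. Since $\mu\le1$, in all cases
\begin{align}\label{second}
 \Et(T)\ge\tfrac15\lambda+\omega_e\Big(G-(\tfrac12+C\eps)M(a,b)+\Gamma_e+\tfrac14f_T\Big).
\end{align}
As $G$, $M$ and $\Gamma_e$ are $O(\eps)$, this proves (i).

(ii) Let $Q$ be the apex of $T'$. By the half turn, \eqref{G} and \eqref{second} hold for $T'$ with $(v_Q-v_B,v_Q-v_A)$ in place of $(a,b)$. Let $\Lambda$ be the sum of $\omega$ over the four legs, let $f=f_T+f_{T'}$, and let $\tau$ be the sum of $\dist(v,I)$ over the four vertices.

The quadrilateral is a rhombus up to $O(\Lambda)$, so $v_P+v_Q=v_A+v_B+O(\Lambda)$. We can therefore change the four values by $O(\tau+\Lambda)$ to values $v'\in I$ with $v'_P+v'_Q=v'_A+v'_B$. For the rest of this part let
\[
 a=v'_A-v'_P=v'_Q-v'_B,\qquad b=v'_B-v'_P=v'_Q-v'_A .
\]
By reflection we may assume that $a\ge b$. Put $z=\eps-a-b=\eps-(v'_Q-v'_P)\ge0$ and $\rho=z+|b|$. Then $v'_A,v'_Q$ are within $\rho$ of $0$, and $v'_B,v'_P$ are within $\rho$ of $-\eps$.

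As a function of $v\in[-K\eps,K\eps]$, $\Psi$ is $4$-Lipschitz and vanishes at both ends of $I$. So it is $O(\rho+\tau+\Lambda)$ at the four vertices. Up to $O(\eps\rho+\tau+\Lambda)$, the two terms $\Gamma_e$ thus add up to $(\Psi_P+\Psi_Q-\Psi_A-\Psi_B)/h$ evaluated at the values $v'$, which is $2ab/\eps$. Consequently
\[
 \Et(T)+\Et(T')\ge\tfrac15\Lambda+\omega_e\Big(\Theta+\tfrac14f-C(\eps\rho+\tau+\Lambda)\Big),
 \qquad\Theta=2z-M(a,b)+\frac{2ab}\eps .
\]

We claim that $\Theta\ge\rho/2$. If $b>0$, then
\[
 M=\frac{ab}\eps+\frac{ab\,z}{(a+b)\eps}\le\frac{ab}\eps+\frac z4,\qquad
 \frac{ab}\eps\ge\frac{b(\eps-z)}{2\eps}\ge\frac b2-\frac z4,
\]
so $\Theta\ge\frac32z+\frac12b$. If $b\le0$, then $M=0$, and $a-b=v'_A-v'_B\le\eps$ gives $|b|\le z/2$. Since $a\le\eps$, we get $\Theta\ge2z-2|b|\ge z$. This proves the claim.

For each vertex and each endpoint of $I$, some adjacent vertex has $v$ within $\rho+C(\tau+\Lambda)$ of that endpoint. By Lemma \ref{lemma:outside}, $\tau\le C\sqrt\eps(f+\rho+\Lambda)$. Hence $\Et(T)+\Et(T')\ge\frac15\Lambda-C\omega_e\Lambda\ge0$.

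(iii) Here $F$ is a lower trapezoid, $v_A,v_B\ge0$ and $v_A+v_B=2\bar y_e$. On $[0,\eps^{1/4}]$ the slope of $S$ is $O(\eps)$, and $|\theta_e|\le C\bar y_e$. So \eqref{trap} gives
\begin{align}\label{trapminus}
 \Et(F)\ge\tfrac12\bar y_e+\tfrac12\big(h-\tfrac12\kappa\eps-\mu w\big)\Delta u+R .
\end{align}
This holds for every regular lower trapezoid, and the coefficient of $\Delta u$ is $O(\eps)$. In the present situation $R=0$. Adding \eqref{start}, we obtain $\Et(T)+\Et(F)\ge\frac12\bar y_e+\frac14\lambda+\Phi$, where
\[
 \Phi=\omega_e(G+\Gamma_e)+\tfrac\mu2W+\tfrac12\big(h-\tfrac12\kappa\eps-\mu w\big)\Delta u .
\]

As a function of $v_A,v_B,v_P,\omega_{AP},\omega_{BP}$, the quantity $\Phi$ has Lipschitz constant $O(\eps)$. At the cost of $O(\eps(\bar y_e+\lambda))$ we may thus evaluate it on the isosceles triangle with base on the wall, unit legs and height $h-a$, where now $a=-v_P$. Call this value $\Phi(a)$. If $a<0$, the condition $\omega_e\ge0$ for the original triangle forces $|a|\le C(\bar y_e+\lambda)$. Then $|\Phi(a)|\le C\eps|a|$ is absorbed as well. It remains to prove $\Phi(a)\ge0$ for $0\le a\le K\eps$.

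For the isosceles triangle, with $\varphi=\varphi(a)$,
\[
 \Delta u=2\varphi,\quad E=\varphi(h-a)-\tfrac a2,\quad V=-\tfrac a2(1+\varphi),\quad H+\tfrac12W=\varphi(h-a),
\]
and $\omega_eG=E+\kappa V+\mu H$. Moreover $\omega_e\Gamma_e=(4+O(\eps))\,a\Psi_P$. So $\Phi(a)=\Phi_0(a)+(4+O(\eps))\,a\Psi_P$, with
\[
 \Phi_0(a)=\varphi(a)\Big[2h-a-\tfrac12\kappa(a+\eps)+\mu(h-a-w)\Big]-\tfrac12(1+\kappa)a .
\]
Clearly $\Phi_0(0)=0$. By \eqref{minus}, $\Phi_0(\eps)=\frac12gh\,[1-g-\mu(m+g)]=0$, and $\Phi_0''=-2h(8+9\mu)+O(\eps)$. Therefore
\[
 \Phi(a)=a(\eps-a)\big(h(8+9\mu)+O(\eps)\big)+(4+O(\eps))\,a\Psi_P .
\]
For $0\le a\le\eps$ we have $\Psi_P\ge-h(\eps-a)$, so $\Phi(a)\ge0$. For $a>\eps$ we have $\Psi_P=4(a-\eps)$, and $\Phi(a)\ge0$ because $17h<16$. \eop

We can now sum the local inequalities.

\begin{theorem}\label{theo:main}
There is $\eps_0>0$ such that $\varrho(w)=\varrho_M(w)$ whenever $|w-mh|\le\eps_0$ for an integer $m\ge1$.
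\end{theorem}

\Proof The case $w=mh$ is \eqref{oler}. Let $w=mh\pm\eps$ with $0<\eps\le\eps_0$. We give each side $e$ of each cell a \emph{share} as follows.
\begin{itemize}
\item Each side of an irregular cell gets $\eps^{1/3}$.
\item Each side of a regular triangle which is not critical gets $\frac15\omega_e$.
\item The side of a regular trapezoid $F$ gets $\Et(F)$.
\item In case $(+)$, each leg of a critical triangle $T$ gets $s(T,e)$ and its base gets $0$. In case $(-)$, its base gets $\Et(T)$ and its legs get $0$.
\end{itemize}
By \eqref{irregular}, Lemma \ref{lemma:noncritical} and the remark preceding Proposition \ref{prop:plus}, the sum of all shares is at most $\sum\Et$.

Every side $e$ of a regular cell has $\omega_e\le\eps^{1/4}$ and a share of at least $-C\eps^{1/4}\omega_e$. For trapezoids in case $(-)$ this follows from \eqref{trapminus} and the bound on $R$. In all other cases it was shown above. So two matched sides have a nonnegative total share if one of them belongs to an irregular cell, or to a regular triangle which is not critical.

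Two regular trapezoids cannot be matched, since they would belong to opposite walls and $w\ge\frac12$. The remaining pairs consist of a critical triangle and either another critical triangle or, along its base, a regular trapezoid. Their total shares are nonnegative by Propositions \ref{prop:plus} and \ref{prop:minus}.

Thus $\sum\Et\ge0$. Since $S(w)-S(0)=\kappa\eps=w+h-h\varrho_M(w)$, identity \eqref{total} becomes $N\le\varrho_M(w)L$. Hence $\varrho(w)\le\varrho_M(w)$, and the alternate packing gives equality. \eop

\begin{thebibliography}{BMP05}

\bibitem[BMP05]{BMP} P.~Brass, W.~Moser and J.~Pach. \emph{Research Problems in Discrete Geometry}. Springer, New York, 2005.

\bibitem[CW93]{CW} H.~Crapo and W.~Whiteley. Plane self stresses and projected polyhedra I: the basic pattern. \emph{Structural Topology} 20 (1993), 55--78.

\bibitem[FT71]{FT} L.~Fejes T\'oth. Parasites on the stem of a plant. \emph{Amer. Math. Monthly} 78 (1971), 528--529.

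\bibitem[FG69]{FG} J.~H.~Folkman and R.~L.~Graham. A packing inequality for compact convex subsets of the plane. \emph{Canad. Math. Bull.} 12 (1969), 745--752.

\bibitem[F\"ur91]{Fu} Z.~F\"uredi. The densest packing of equal circles into a parallel strip. \emph{Discrete Comput. Geom.} 6 (1991), 95--106.

\bibitem[Izm17]{Iz} I.~Izmestiev. Statics and kinematics of frameworks in Euclidean and non-Euclidean geometry. arXiv:1707.02172 (2017).

\bibitem[Ole61]{Ol} N.~Oler. An inequality in the geometry of numbers. \emph{Acta Math.} 105 (1961), 19--48.

\end{thebibliography}

\end{document}
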